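\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{informaltheorem}{Informal Theorem}
\floatname{algorithm}{Mechanism}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rj}{r^{(j)}}
\newcommand{\sk}{s^{(k)}}
\newcommand{\hsj}{\hat s^{(j)}}
\newcommand{\hrk}{\hat r^{(k)}}

\title{An Efficient $\eps$-BIC to BIC Transformation\\ without Bernoulli Factories}
\author{Claude}
\date{Autonomous unpublished manuscript}

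\begin{document}
\maketitle

\begin{abstract}
Cai, Oikonomou, Velegkas and Zhao~\cite{COVZ} proved that, on a downward-closed outcome space, an $\eps$-Bayesian incentive compatible ($\eps$-BIC) mechanism for $n$ agents can be made exactly BIC in polynomial time, with sample access to the type distributions and a revenue loss of $O(n\sqrt\eps)$. We give a short, self-contained proof of their theorem, including both of its guarantees under a change of prior.
\begin{itemize}
\item The mechanism is the VCG replica-surrogate matching on empirical edge weights with uniform noise, followed by one rejection test. It needs no Bernoulli factory, regularizer, online learning, implicit payment computation or subsidy.
\item The revenue bound follows by estimating the weight of one matching from above and from below. It needs no alternating paths.
\end{itemize}
The running time is polynomial in the worst case, and not only in expectation.
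\end{abstract}

\section{Introduction}\label{sec:intro}

Many algorithms for multi-dimensional revenue maximization, such as the black-box reduction of Cai, Daskalakis and Weinberg~\cite{CDW}, output mechanisms that are only approximately Bayesian incentive compatible. An \emph{$\eps$-BIC to BIC transformation} removes this defect at a small cost in revenue. The first such transformations~\cite{DW,RW,CZ} need exact interim utilities, which are averages over exponentially many type profiles. Cai et al.~\cite{COVZ} gave a transformation that runs in polynomial time, by extending the Bernoulli factory method of Dughmi et al.~\cite{DHKN}. In this paper we show that an elementary argument suffices.

\medskip\noindent\hspace{0.7cm}\begin{minipage}{0.9\textwidth}
\textbf{Main Result:} The transformation theorem of~\cite{COVZ} for downward-closed outcome spaces can be obtained from \textbf{one ordinary maximum weight matching and one rejection test per agent}.
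\end{minipage}

\subsection{Our Results and Techniques}

The formal statement is Theorem~\ref{thm:main}. It allows the prior $\DD'$ of the new mechanism to differ from the prior $\DD$ of the given one.

\begin{informaltheorem}
Suppose the outcome space is downward-closed, we can sample from $\DD$ and $\DD'$, and we can query a mechanism that is $\eps$-BIC and individually rational (IR) for $\DD$. Then there is a mechanism that is exactly BIC and IR for $\DD'$ and loses at most $10n\sqrt\eps+3\sqrt{n\cdot d_w(\DD,\DD')}$ in revenue, where $d_w$ is the Wasserstein distance. Its running time is polynomial in $n$, $1/\eps$ and the largest support size of a single $\DD_i'$.
\end{informaltheorem}

\paragraph{Replica-Surrogate Matching.} We start from the construction of~\cite{HKM,DW}. An agent is hidden among sampled types, called \emph{replicas}. The replicas bid in a VCG auction for other sampled types, called \emph{surrogates}, and the agent's surrogate then plays the given mechanism on her behalf. A replica's bid for a surrogate is her interim utility for what that surrogate receives. We can only sample this quantity, and replacing it by an empirical mean breaks exact truthfulness.

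\paragraph{The Previous Solution.} The proof in~\cite{COVZ} makes the allocation an exact function of the unknown means. It replaces VCG by the online entropy regularized matching of~\cite{DHKN}, which is executed with a Bernoulli factory and needs an estimate of the offline optimum. A softplus reduction handles negative weights, payments are computed implicitly, and a subsidy restores IR. Revenue is analyzed by decomposing two matchings into alternating paths.

\paragraph{Our Solution for Incentives.} Empirical means fail because the agent chooses on the basis of $N$ samples but receives a fresh one. If she received a uniformly random one of those $N$ samples, the empirical mean would be \emph{exactly} her expected utility, and VCG would be truthful. The obstacle is timing: the real outcome depends on the other agents' surrogates, so it is not available when the matching is computed.

We therefore bid with only $N-1$ samples and add noise from a small cube. When the real outcome arrives, we count it as sample number $N$ and shift the noise by the opposite amount, so that the bid stays the same. The agent is served only if the shifted noise lies in a slightly smaller cube. This test passes with a fixed probability close to $1$. Conditioned on passing, everything is distributed as if the bid had been computed from all $N$ samples, the real one included.

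\paragraph{Our Solution for Revenue.} Prices are discounted by a factor $1-\eta$, as in~\cite{DW}. Since the given mechanism is $\eps$-BIC, the weight of \emph{any} matching is at most about the replicas' truthful utility plus $\eta$ times the revenue of the matched surrogates. Matching equal types achieves about the same utility plus $\eta$ times the \emph{full} revenue. So a matching of nearly maximum weight collects nearly the full revenue.

\subsection{Further Related Work}

Replica-surrogate matching is due to Hartline, Kleinberg and Malekian~\cite{HKM}; Bei and Huang~\cite{BH} found a related fractional assignment independently. Its use for revenue, with discounted prices, comes from~\cite{DW,RW,CZ}. We take from these works the two-phase structure of the mechanism, the symmetry argument of Lemma~\ref{lem:stationary}, and the two lemmas of Section~\ref{sec:tools}. Our revenue argument is a matching version of the discounting argument for a single buyer, usually credited to Nisan; see Hart and Nisan~\cite{HN} for a Wasserstein version of it.

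Noise that masks one sample is the basic device of differential privacy~\cite{DMNS}, and the overlap of two shifted cubes drives the perturbed leader analysis of Kalai and Vempala~\cite{KV}. What is new here, as far as we know, is to combine this overlap with rejection and exchangeability to obtain \emph{exact} incentive compatibility.

Conitzer et al.~\cite{CFPS} give a transformation that also preserves welfare, assuming exact access to interim quantities. Paes Leme and Niazadeh~\cite{PN} construct efficient Bernoulli factories for matchings with prescribed marginals. Maheshwari, Weinberg and Xue obtain polynomial sample complexity for additive bidders with independent item values; we know their work only through the account in~\cite{BHL}. Finally, \cite{COVZ} contains a second transformation, for general outcome spaces with full access to the priors and a different loss bound. That is a separate theorem, and we do not reprove it.

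\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:tools} proves two standard facts about matchings. Section~\ref{sec:bids} introduces the noisy bid and its test. Section~\ref{sec:mechanism} presents the transformation and proves the theorem. The only result we use without proof is that maximum weight bipartite matching is solvable in polynomial time.

\section{Preliminaries}\label{sec:prelim}

There are $n$ risk-neutral agents with quasi-linear utilities. An outcome is a vector $o=(o_1,\dots,o_n)\in\OO$. The space $\OO$ is \emph{downward-closed}: replacing any coordinates of a feasible outcome by the null outcome $\perp$ keeps it feasible. Agent $i$ with type $t$ has value $v_i(t,o)\in[0,1]$, which depends on $o$ only through $o_i$ and is $0$ when $o_i=\perp$.

We can sample from two product distributions $\DD=\prod_i\DD_i$ and $\DD'=\prod_i\DD_i'$. The supports $\TT_i$ and $\TT_i'$ of their factors are finite, and $T'=\max_i|\TT_i'|$. A query to the given mechanism $\MM=(x,p)$ on a type profile returns a random outcome and payments in $[-1,1]$.\footnote{The proof in~\cite{COVZ} relies on the same two conventions. It uses the dependence on $o_i$ alone when it equates an agent's value for a surrogate with an edge weight, although other agents may be given $\perp$. It uses bounded payments when it feeds sampled edge weights to the Bernoulli race and to the Chernoff bound. Any other constant bound on payments changes only our constants.} Arithmetic, evaluating $v_i$, and drawing a sample or a uniform real each take unit time.

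For $s\in\TT_i$ and any type $t$, define the interim quantities
\[
V_i(t,s)=\E_{t_{-i}\sim\DD_{-i}}\big[v_i(t,x(s,t_{-i}))\big],\quad
P_i(s)=\E_{t_{-i}\sim\DD_{-i}}\big[p_i(s,t_{-i})\big],\quad
U_i(s)=V_i(s,s)-P_i(s).
\]
Throughout, $0<\eps\le 1$. The mechanism $\MM$ is \emph{$\eps$-BIC} and \emph{IR} with respect to $\DD$ if, respectively,
\begin{equation}\label{eq:ebic}
V_i(t,s)-P_i(s)\le U_i(t)+\eps\qquad\text{and}\qquad U_i(t)\ge0\qquad\text{for all $i$ and $s,t\in\TT_i$.}
\end{equation}
BIC means $0$-BIC. We write $\rev_i(\MM,\DD)=\E_{s\sim\DD_i}[P_i(s)]$ and $\rev=\sum_i\rev_i$.

\paragraph{Couplings and Wasserstein Distance.} A coupling $c_i$ is a joint distribution of $(r,s)$ with $r\sim\DD_i'$ and $s\sim\DD_i$. We write $c_i(r)$ for a fresh draw of $s$ given $r$. The valuation $v_i$ is \emph{non-increasing} with respect to $c_i$ if $v_i(r,o)\ge v_i(s,o)$ for every outcome $o$ and every pair $(r,s)$ in the support of $c_i$. Let
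\[
d_w(\DD_i,\DD_i')=\min_{c_i}\ \E_{(r,s)\sim c_i}\Big[\sup_{o\in\OO}|v_i(r,o)-v_i(s,o)|\Big],
\qquad d_w(\DD,\DD')=\sum_i d_w(\DD_i,\DD_i').
\]

\paragraph{Parameters.} We fix $\ell=\lceil T'/\eps^2\rceil$ and $N=\lceil \ell/\eps^2\rceil$. The discount $\eta\in(0,1]$ is a free parameter.

\section{Tools from the Literature}\label{sec:tools}

For a real $\ell\times\ell$ matrix $B$, let $K(B)$ be the maximum weight matching of rows to columns returned by a fixed deterministic algorithm. It need not be perfect. For a row $j$, let $M_0$ be the maximum weight of a matching that avoids row $j$, and let $M_k$ be the maximum weight of one that also avoids column $k$. The \emph{VCG price} of column $k$ for row $j$ is $\alpha_k=M_0-M_k$. It is nonnegative and does not depend on the entries of row $j$.

We use the index $0$ for ``unmatched'', and \emph{every vector in $\R^\ell$ is given a $0$-th coordinate equal to $0$}.

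\begin{lemma}[VCG]\label{lem:vcg}
The column that $K(B)$ assigns to row $j$ maximizes $B_{jk}-\alpha_k$ over $k\in\{0,1,\dots,\ell\}$.
\end{lemma}
\begin{proof}
The best matching that assigns $k$ to row $j$ has weight $B_{jk}+M_k=M_0+(B_{jk}-\alpha_k)$.
\end{proof}

\begin{lemma}[Same-type matching~\cite{HKM}]\label{lem:same}
Take two lists, each of $\ell$ i.i.d.\ samples from $\DD_i'$, and match as many pairs of equal types across the lists as possible. In expectation, at most $\eps\ell$ entries of each list are unmatched.
\end{lemma}
\begin{proof}
Let type $\tau$ have probability $f_\tau$ and occur $X_\tau$ and $Y_\tau$ times in the two lists. Both counts have mean $\ell f_\tau$ and variance at most $\ell f_\tau$. Each list has $\frac12\sum_\tau|X_\tau-Y_\tau|$ unmatched entries. By Cauchy--Schwarz, this has expectation at most $\sum_\tau\sqrt{\ell f_\tau}\le\sqrt{\ell T'}\le\eps\ell$.
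\end{proof}

\section{Truthful Bidding with Sampled Edge Weights}\label{sec:bids}

This section concerns one agent who chooses among $\ell$ options. We can draw i.i.d.\ copies of a random \emph{scenario} $Z$. In scenario $Z$, the options are worth $u(t,Z)\in[-2,2]^\ell$ to type $t$. Define the cubes
\[
Q=[0,\eps]^\ell\qquad\text{and}\qquad Q^+=\Big[-\tfrac2N,\ \eps+\tfrac2N\Big]^\ell .
\]

\begin{definition}[Noisy Bid and Test]\label{def:bid}
The \emph{noisy bid} of a report $t'$ is
\[
b=\frac1N\sum_{m=1}^{N-1}u(t',Z^m)-\varphi,
\]
where $Z^1,\dots,Z^{N-1}$ are independent scenarios and $\varphi$ is independent and uniform on $Q^+$. Given one more independent scenario $Z^N$, the \emph{fee vector} is $\theta=\varphi+\frac1N u(t',Z^N)$. The \emph{test passes} if $\theta\in Q$.
\end{definition}

\begin{lemma}\label{lem:bid}
Noisy bids have the following properties.
\begin{enumerate}
\item For every report, the test passes with the same probability $q\ge 1-4\eps$.
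\item Fix prices $\alpha\in\R^\ell$ and a rule $\kappa=\kappa(b)$ that selects a maximizer of $b_k-\alpha_k$ over $k\in\{0,\dots,\ell\}$. Suppose an agent of type $t$ gets utility $u_\kappa(t,Z^N)-\alpha_\kappa-\theta_\kappa$ if the test passes, and $0$ otherwise. Then reporting $t'=t$ maximizes her expected utility and makes it nonnegative.
\item For every report $t'$, we have $\E\|b-w\|_\infty\le7\eps$, where $w=\E_Z[u(t',Z)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $Z^1,\dots,Z^N$, the vector $\theta$ is uniform on $Q^++\frac1Nu(t',Z^N)$. This cube contains $Q$. So, whatever the report and the scenarios are, the test passes with probability
\[
q=\frac{\mathrm{vol}(Q)}{\mathrm{vol}(Q^+)}=\Big(1+\frac4{N\eps}\Big)^{-\ell}\ge1-\frac{4\ell}{N\eps}\ge1-4\eps .
\]
This proves the first property. It also shows that, \emph{conditioned on passing, $Z^1,\dots,Z^N$ are still i.i.d.\ scenarios, and $\theta$ is uniform on $Q$ and independent of them}. Let $\E^*$ denote expectation under this law, which does not depend on $t'$.

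For the second property, put $\bar u(t)=\frac1N\sum_{m=1}^Nu(t,Z^m)$. By the definition of $\theta$,
\[
b=\bar u(t')-\theta .
\]
Hence $\kappa=\kappa(\bar u(t')-\theta)$ is unchanged when the $N$ scenarios are permuted, and $\E^*[u_\kappa(t,Z^m)]$ is the same for every $m$. The agent's expected utility is therefore
\[
q\cdot\E^*\big[u_\kappa(t,Z^N)-\theta_\kappa-\alpha_\kappa\big]
=q\cdot\E^*\big[\bar u_\kappa(t)-\theta_\kappa-\alpha_\kappa\big].
\]
The report enters the right-hand side only through $\kappa$. When $t'=t$, the index $\kappa$ maximizes $\bar u_k(t)-\theta_k-\alpha_k$ in every realization. The maximum is nonnegative because $k=0$ is allowed.

For the third property, write
\[
b-w=\frac1N\sum_{m=1}^{N-1}\big(u(t',Z^m)-w\big)-\Big(\frac wN+\varphi\Big).
\]
The first term has expected squared Euclidean norm at most $4\ell/N\le4\eps^2$, so its expected $\infty$-norm is at most $2\eps$. The second term has $\infty$-norm at most $\eps+4/N\le5\eps$.
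\end{proof}

\section{$\eps$-BIC to BIC Transformation}\label{sec:mechanism}

We now specify the scenarios. Suppose agent $i$ has surrogates $s^{(1)},\dots,s^{(\ell)}\in\TT_i$. To draw a scenario, sample $t_{-i}\sim\DD_{-i}$ and make an independent query to $\MM$ on $(\sk,t_{-i})$ for each $k\in[\ell]$. The scenario is $Z=(o^k,p^k)_{k\in[\ell]}$, where $o^k$ is the outcome of query $k$ and $p^k$ is agent $i$'s payment in it. Set
\[
u_k(t,Z)=v_i(t,o^k)-(1-\eta)\,p^k\in[-1,2].
\]
The mean of $u_k(t,Z)$ is the edge weight $W_i(t,\sk)$, where $W_i(t,s)=V_i(t,s)-(1-\eta)P_i(s)$.

The transformation is Mechanism~\ref{alg:main}. Its outcome is feasible because $\OO$ is downward-closed.

\begin{algorithm}[ht]
\caption{$\eps$-BIC to BIC Transformation (Mechanism $\MM'$)}\label{alg:main}
\begin{algorithmic}[1]
\item[] \textbf{Phase 1: Surrogate Selection} (for each agent $i$, with independent randomness)
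\STATE Sample surrogates $s^{(1)},\dots,s^{(\ell)}$ i.i.d.\ from $\DD_i$.
\STATE Pick $J\in[\ell]$ uniformly. Let the replica $r^{(J)}$ be agent $i$'s report, and sample the other $\ell-1$ replicas $\rj$ i.i.d.\ from $\DD_i'$.
\STATE For each $j\in[\ell]$, let row $j$ of the matrix $B$ be a noisy bid of $\rj$. Each row uses its own scenarios and its own noise.
\STATE Compute $K=K(B)$ and the VCG prices $\alpha$ for row $J$. Extend $K$ to a permutation $\pi$ of $[\ell]$ by a rule that depends only on $B$.
\STATE Agent $i$ is represented by $s_i=s^{(\pi(J))}$. She \emph{wins} if $(J,\pi(J))\in K$.
\item[] \textbf{Phase 2: Surrogate Competition}
\STATE Query $\MM$ on $(s_1,\dots,s_n)$, obtaining an outcome $o$ and payments $p_1,\dots,p_n$.
\STATE For each agent $i$, form $Z^N$ as follows. Coordinate $\pi(J)$ is $(o,p_i)$, and each other coordinate $k$ comes from a fresh query on $(\sk,s_{-i})$. Use $Z^N$ to compute the fee vector $\theta$ of the bid in row $J$.
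\STATE Agent $i$ is \emph{served} if she wins and $\theta\in Q$. In that case she receives $o_i$ and pays $(1-\eta)p_i+\alpha_{\pi(J)}+\theta_{\pi(J)}$. Otherwise she receives $\perp$ and pays $0$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:stationary}
Fix an agent $i$.
\begin{enumerate}
\item If her report is drawn from $\DD_i'$, then the replicas are i.i.d.\ from $\DD_i'$ and independent of the surrogates, $J$ is independent of the surrogates, the replicas and $B$, and $s_i\sim\DD_i$.
\item If the other agents' reports are drawn from $\DD'_{-i}$, then, given agent $i$'s report and her entire Phase~1, $Z^N$ is distributed as a fresh scenario for her surrogates.
\end{enumerate}
\end{lemma}
\begin{proof}
Given any value of $J$, the replicas are i.i.d.\ from $\DD_i'$ and all rows of $B$ are produced by the same procedure. So the joint law of the surrogates, the replicas and $B$ does not depend on $J$. It follows that $\pi(J)$ is uniform and independent of the surrogates, which gives $s_i\sim\DD_i$.

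For the second claim, each agent's Phase~1 uses only her own report and her own randomness. By the first claim, $s_{-i}\sim\DD_{-i}$, independently of agent $i$'s report and Phase~1. The coordinates of $Z^N$ come from independent queries on $(\sk,s_{-i})$, one for each $k$, regardless of which of them is the query of step~6.
\end{proof}

\begin{lemma}\label{lem:bic}
$\MM'$ is BIC and IR with respect to $\DD'$, whether or not $\MM$ satisfies~\eqref{eq:ebic}.
\end{lemma}
\begin{proof}
Fix an agent $i$ with type $t$, and let the others report truthfully. Condition on her surrogates, on $J$, and on the rows of $B$ other than $J$. None of these depends on her report. The prices $\alpha$ are now fixed, and the column $\kappa$ that $K$ assigns to row $J$ is a function of that row alone. By Lemma~\ref{lem:vcg}, it is a rule of the kind required in Lemma~\ref{lem:bid}.

Row $J$ uses its own scenarios and noise, and $Z^N$ is a further independent scenario by Lemma~\ref{lem:stationary}. If the agent is served, her utility is
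\[
v_i(t,o)-(1-\eta)p_i-\alpha_\kappa-\theta_\kappa=u_\kappa(t,Z^N)-\alpha_\kappa-\theta_\kappa .
\]
Otherwise $\kappa=0$ or the test fails, and her utility is $0$. The second property of Lemma~\ref{lem:bid} completes the proof.
\end{proof}

We can now state the main theorem, which is Theorem~4 of~\cite{COVZ} with explicit constants and a worst-case time bound.

\begin{theorem}\label{thm:main}
Let $\OO$ be downward-closed, and let $\MM$ be $\eps$-BIC and IR with respect to $\DD$. For every $\eta\in(0,1]$, the mechanism $\MM'$ is exactly BIC and IR with respect to $\DD'$. It needs only sample access to $\DD$ and $\DD'$, always runs in time $\poly(n,T',1/\eps)$, and makes $O(nT'^3/\eps^8)$ queries to $\MM$.
\begin{enumerate}
\item[(a)] For $\eta=\min\big\{1,\sqrt{25\eps+2d_w(\DD,\DD')/n}\big\}$,
\[
\rev(\MM',\DD')\ge\rev(\MM,\DD)-10n\sqrt\eps-3\sqrt{n\cdot d_w(\DD,\DD')}.
\]
\item[(b)] Suppose each $v_i$ is non-increasing with respect to a coupling $c_i$, and let $x'$ be the allocation rule of $\MM'$. Then for every $\eta\in(0,1]$,
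\[
\rev(\MM',\DD')\ge\rev(\MM,\DD)-n\eta-\frac{25n\eps}{\eta}
-\frac1\eta\sum_{i}\E_{t\sim\DD'}\E_{c_i(t_i)}\big[v_i(t_i,x'(t))-v_i(c_i(t_i),x'(t))\big].
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
If $\DD'=\DD$, then $\rev(\MM',\DD)\ge\rev(\MM,\DD)-10n\sqrt\eps$.
\end{corollary}

The black-box reductions for revenue maximization in Section~6 of~\cite{COVZ} use the transformation only through the guarantees in Theorem~\ref{thm:main} and Lemma~\ref{lem:bic}, so $\MM'$ can be used in them without change.

\subsection{Bounding the Revenue Loss}

Both parts of the theorem come from one inequality. In this subsection the agents report truthfully and $t\sim\DD'$.

\begin{lemma}\label{lem:revenue}
Let $\MM$ be $\eps$-BIC and IR with respect to $\DD$. For an agent $i$ and any coupling $c_i$, put
\[
\Gamma_i=\E_{t\sim\DD'}\E_{c_i(t_i)}\big[v_i(t_i,x'(t))-v_i(c_i(t_i),x'(t))\big],\qquad
\Lambda_i=\E_{(r,s)\sim c_i}\big[V_i(s,s)-V_i(r,s)\big].
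\]
Then
\[
\rev_i(\MM',\DD')\ge\rev_i(\MM,\DD)-\eta-\frac{25\eps+\Gamma_i+\Lambda_i}{\eta}.
\]
\end{lemma}

\begin{proof}
We drop the index $i$ from $V,P,U,W,\Gamma,\Lambda$. Let $R=\rev_i(\MM,\DD)$ and $\bar U=\E_{s\sim\DD_i}[U(s)]$. For a matching $L$, let $W(L)=\sum_{(j,k)\in L}W(\rj,\sk)$.

For the analysis only, we give every replica and every surrogate a partner under the coupling, using fresh randomness. Draw $\hsj\in\TT_i$ from $c_i$ given $\rj$, and draw $\hrk\in\TT_i'$ from $c_i$ given $\sk$. Define
\[
\rho=\frac1\ell\,\E\sum_{(j,k)\in K}P(\sk),\qquad
G=\frac1\ell\,\E\sum_{(j,k)\in K}\big(V(\rj,\sk)-V(\hsj,\sk)\big).
\]

\emph{Step 1: From the mechanism to the matching.} By Lemma~\ref{lem:stationary}, the agent occupies a uniformly random row, and $(o,p_i)$ is a fresh sample of what her surrogate receives in $\MM$. Hence
\[
\rho=\E\big[\one_{\mathrm{wins}}\cdot p_i\big],\qquad
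G=\E\big[\one_{\mathrm{wins}}\cdot\big(v_i(t_i,o)-v_i(\hat s^{(J)},o)\big)\big].
\]
Replacing ``wins'' by ``is served'' changes each expectation by at most $4\eps$, because the factors lie in $[-1,1]$ and the test fails with probability at most $4\eps$. This replacement turns $G$ into $\Gamma$. Moreover, a served agent pays at least $(1-\eta)p_i\ge p_i-\eta$, since her VCG price and her fee are nonnegative. Therefore
\begin{equation}\label{eq:step1}
\rev_i(\MM',\DD')\ge\rho-\eta-4\eps\qquad\text{and}\qquad G\le\Gamma+4\eps .
\end{equation}

\emph{Step 2: An upper bound on $W(K)$.} Apply~\eqref{eq:ebic} to the true type $\hsj$ and the report $\sk$. This gives
\[
W(\rj,\sk)\le U(\hsj)+\eps+\eta P(\sk)+\big(V(\rj,\sk)-V(\hsj,\sk)\big).
\]
Sum over $(j,k)\in K$. Since $U\ge0$, we may add $U(\hsj)+\eps$ for the unmatched rows as well. Each $\hsj$ has law $\DD_i$, so
\begin{equation}\label{eq:step2}
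\tfrac1\ell\,\E[W(K)]\le\bar U+\eps+\eta\rho+G .
\end{equation}

\emph{Step 3: A lower bound on $W(K)$.} The lists $(\rj)_j$ and $(\hrk)_k$ are each i.i.d.\ from $\DD_i'$. Let $L$ be a largest matching in which $(j,k)\in L$ implies $\rj=\hrk$. By Lemma~\ref{lem:same}, it misses at most $\eps\ell$ columns in expectation. Since $W\le2$ and $W(r,s)=U(s)+\eta P(s)-(V(s,s)-V(r,s))$,
\[
\tfrac1\ell\,\E[W(L)]\ge\E_{(r,s)\sim c_i}[W(r,s)]-2\eps=\bar U+\eta R-\Lambda-2\eps .
\]
The weight of any matching under $B$ differs from its weight under $W$ by at most $\sum_j\max_k|B_{jk}-W(\rj,\sk)|$. By the third property of Lemma~\ref{lem:bid}, this sum has expectation at most $7\eps\ell$. As $K$ is optimal for $B$,
\begin{equation}\label{eq:step3}
\tfrac1\ell\,\E[W(K)]\ge\tfrac1\ell\,\E[W(L)]-14\eps\ge\bar U+\eta R-\Lambda-16\eps .
\end{equation}

Comparing~\eqref{eq:step2} with~\eqref{eq:step3} gives $\rho\ge R-(17\eps+G+\Lambda)/\eta$. The lemma now follows from~\eqref{eq:step1} and $\eta\le1$.
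\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
BIC and IR are Lemma~\ref{lem:bic}. For each agent, the mechanism makes at most $\ell^2N=O(T'^3/\eps^8)$ queries, and it solves $O(\ell)$ matching problems of size at most $\ell\times\ell$ to find $K$ and $\alpha$. This gives the time and query bounds.

For (b), the hypothesis gives $\Lambda_i\le0$, so it suffices to sum Lemma~\ref{lem:revenue} over the agents.

For (a), choose couplings that attain the Wasserstein distances. Then $\Gamma_i$ and $\Lambda_i$ are both at most $d_w(\DD_i,\DD_i')$. Put $\eta_0=\sqrt{25\eps+2d_w(\DD,\DD')/n}$. By Lemma~\ref{lem:revenue}, the revenue loss is at most $n\eta+n\eta_0^2/\eta$. If $\eta_0\le1$, then $\eta=\eta_0$ and this equals $2n\eta_0$. If $\eta_0>1$, then $\eta=1$ and all payments in $\MM'$ are nonnegative, so the loss is at most $\rev(\MM,\DD)\le n\le2n\eta_0$. Finally, $2n\eta_0\le10n\sqrt\eps+3\sqrt{n\cdot d_w(\DD,\DD')}$.
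\end{proof}

\begin{remark}[Unknown distance]
As in~\cite{COVZ}, part (a) sets $\eta$ from $d_w(\DD,\DD')$. If this distance is unknown, consider the $g=O(1+\log(1/\eps))$ powers of two in $[\eps,1]$. One of them is within a factor $2$ of the value in (a), and so satisfies (a) up to constants. Simulate each candidate on $\lceil g/\eps\rceil$ profiles drawn from $\DD'$, and keep the one with the highest average revenue. A served agent has $\alpha_\kappa+\theta_\kappa\le\bar u_\kappa\le2$, so payments lie in $[-1,3]$. The squared estimation errors therefore sum to $O(n^2\eps)$ in expectation, and the selection costs $O(n\sqrt\eps)$. It does not use the reports, so BIC and IR are preserved.
\end{remark}

\begin{remark}[Discrete noise]
Suppose $\eps$, $2/N$ and all entries of $u/N$ are multiples of a known number $h>0$. Then $Q$ and $Q^+$ can be replaced by their intersections with $h\mathbb{Z}^\ell$. The probability $q$ only increases, and the proofs are otherwise unchanged.
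\end{remark}

\end{document}
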